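\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lbr}{\mathcal{L}_{br}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pretzel knots with L-space branched covers]{The genus one pretzel knots all of whose cyclic branched covers are L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
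We classify the pretzel knots with three odd parameters all of whose cyclic branched covers are L-spaces. Up to mirror image they are the knots $P(-p,q,r)$ with $q\in\{1,3\}$, $p\geq q$ and $r\geq 1$. This extends the family $P(-3,3,r)$ of Issa and Turner. For the remaining knots no cover of degree at least $8$ is an L-space, and for the strongly quasipositive ones we decide every degree. We also answer a question of Issa and Turner by giving hyperbolic knots which are not $2$-periodic and all of whose cyclic branched covers are L-spaces.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, write $\Sigma_n(K)$ for its $n$-fold cyclic branched cover and put
$$\Lbr(K)=\{n\geq 1:\Sigma_n(K)\mbox{ is an L-space}\}.$$
Here an L-space is a rational homology sphere $Y$ with $\dim\widehat{HF}(Y;\Z/2)=|H_1(Y;\Z)|$. Branched covers are a standard testing ground for the L-space conjecture \cite{BGW}, but $\Lbr(K)$ is known for few families of knots.

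Knots with $\Lbr(K)=\{1,2,\ldots\}$ are especially scarce. Peters \cite{Pe} and Teragaito \cite{Te14} found two-bridge examples. Issa and Turner \cite{IT} added the pretzel knots $P(-3,3,r)$ with $r$ odd, and Li and Nie \cite{LN} showed that the covers of these knots have non-left-orderable fundamental groups. We know of no other prime examples in the literature. Our main result finds all the examples among pretzel knots with three odd parameters.

\begin{theorem}\label{main}
Let $K$ be a three-strand pretzel knot with odd parameters. The following are equivalent.
\begin{enumerate}
\item $\Sigma_n(K)$ is an L-space for all $n\geq 1$.
\item $\Sigma_n(K)$ is an L-space for some $n\geq 8$.
\item $K$ or its mirror image is $P(-p,q,r)$ for odd integers $p,q,r$ with $q\in\{1,3\}$, $p\geq q$ and $r\geq 1$.
\end{enumerate}
\end{theorem}

The nontrivial knots with $q=1$ are those of Peters, and the case $p=q=3$ is the theorem of Issa and Turner. Up to mirror image and reordering, at most one parameter is negative. So Theorem \ref{main} is a consequence of the following more precise statement.

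\begin{theorem}\label{cases}
Let $p,q,r$ be positive odd integers with $q\leq r$.
\begin{enumerate}
\item\label{c:all} If $q\leq 3$ and $q\leq p$, then $\Lbr(P(-p,q,r))=\{1,2,\ldots\}$.
\item\label{c:fol} If $5\leq q\leq p$, then for every $n\geq 8$ the manifold $\Sigma_n(P(-p,q,r))$ has a co-oriented taut foliation and is not an L-space.
\item\label{c:none} If $3\leq p<q$, then $\Lbr(P(-p,q,r))=\{1\}$.
\item\label{c:five} $\Lbr(P(p,q,r))=\{1,2,3,4,5\}$. This includes $P(-1,q,r)=P(1,q-2,r-2)$ for $q\geq 3$.
\end{enumerate}
\end{theorem}

The knots in \eqref{c:fol} look much like those in \eqref{c:all}. Their double branched covers are L-spaces \cite{LS}, the roots of their Alexander polynomials are real and positive, and they include the ribbon knots $P(-q,q,r)$ with $5\leq q\leq r$. In particular, the theorem of Issa and Turner becomes false if $3$ is replaced by any larger odd integer.

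The knots in \eqref{c:none} and \eqref{c:five} are strongly quasipositive up to mirror image. Boileau, Boyer and Gordon \cite{BBG} proved \eqref{c:none} for those of signature zero. For the others they bounded $\Lbr$ in terms of the Alexander polynomial. In case \eqref{c:five} their bound is
$$n\leq 2\pi\big/\arccos\bigl(1-2/(1+pq+qr+rp)\bigr),$$
which tends to infinity with the parameters. In the other direction, Teragaito \cite{Te15} showed that $\Sigma_3(P(p,q,r))$ is an L-space. For the two-bridge knots in this family, the cases $n=4,5$ are due to Teragaito and Hori; see \cite{Te14,Ba}. Every alternating knot of genus one occurs in \eqref{c:all} or \eqref{c:five} up to mirror image (see \cite{Te15} for the list), so Theorem \ref{cases} determines $\Lbr$ for all such knots.

Issa and Turner use a symmetry of order two to rewrite $\Sigma_n(K)$ as a double branched cover, and they ask whether such a symmetry must be present.

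\begin{question}[\cite{IT}]\label{ITQ}
If $\Lbr(K)=\{1,2,\ldots\}$, must $K$ be $2$-periodic?
\end{question}

Our argument uses no symmetry, and it gives the following examples. For the diagrams $A_m$ they are the two-bridge links of \cite{Te14,IT}. When all $|k_v|=1$ they are alternating-sign Coxeter links in the sense of Hironaka and Liechti \cite{HL}.

\begin{theorem}\label{ADE}
Let $\Gamma$ be one of the trees $A_m$, $D_m$, $E_6$, $E_7$, $E_8$. Label its vertices by nonzero integers $k_v$ so that adjacent labels have opposite signs. Let $L$ be the oriented boundary of a surface obtained by plumbing unknotted annuli with framings $-k_v$ according to $\Gamma$. Then $\Sigma_n(L)$ is an L-space for all $n\geq 1$.
\end{theorem}

\begin{corollary}\label{nonperiodic}
There are infinitely many hyperbolic knots which are not $2$-periodic and all of whose cyclic branched covers are L-spaces.
\end{corollary}

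All of the proofs view $\Sigma_n(K)$ as a cyclic stack of $n$ copies of the exterior of a Seifert surface. To produce L-spaces, we vary the parameters independently in each copy until the manifold breaks into simple pieces. To produce foliations, we cap off the Seifert surfaces to tori and foliate each copy so that the slopes on these tori rotate. After eight steps they have made one full turn. The surgery which restores the branch set is then a Dehn twist in a leaf, so it preserves the foliation.

One range of cases is not decided by Theorem \ref{cases}.

\begin{question}
For odd $p,q,r$ with $5\leq q\leq\min(p,r)$, which $n\in\{3,\ldots,7\}$ lie in $\Lbr(P(-p,q,r))$?
\end{question}

\subsection{Organization}
Section \ref{Covers} gives a surgery description of the branched covers. Section \ref{Minimal} develops our criterion for L-spaces. Part \eqref{c:all} of Theorem \ref{cases} is proved in Section \ref{Lspaces}, part \eqref{c:fol} in Section \ref{Foliations}, and parts \eqref{c:none} and \eqref{c:five} in Section \ref{SQP}. Theorem \ref{ADE} and Corollary \ref{nonperiodic} are proved in Section \ref{Plumbings}.

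\section{Branched cyclic covers of $P(p,q,r)$}\label{Covers}

In this section we describe the covers by surgery on a trivial open book. Let $F$ be a compact connected oriented surface with nonempty boundary and intersection form $\ip{\cdot}{\cdot}$, and let $I=[0,1]$.

\begin{definition}
A \emph{block} is the result of surgery on a link in the interior of $F\times I$. For a simple closed curve $c\subset F$ and $s\in\Q\cup\{\infty\}$, let $c^s$ be the block given by $-1/s$ surgery on $c\times\{1/2\}$, measured against the framing from $F$. Blocks are multiplied by stacking, with the left factor at the bottom. For a block $w$, we form a closed manifold $Y(w)$ by identifying the top with the bottom and filling the boundary so that the circles $\{x\}\times S^1$, $x\in\partial F$, bound disks.
\end{definition}

Thus $c^0$ is the product, $c^1$ is the mapping cylinder of a Dehn twist, and $c^\infty$ is given by $0$-surgery. If $F$ is a Seifert surface for $L$, and the exterior of $L$ cut along $F$ is the block $w$, then
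\begin{equation}\label{cover}
\Sigma_n(L)=Y(w^n).
\end{equation}
For an unknotted annulus with core $c$ and framing $-k$, this block is $c^{1/k}$. Plumbing surfaces multiplies their blocks, each extended by a product over the rest of $F$, just as it composes monodromies in the fibered case; compare \cite{Ga}.

Let $\mu$ be the meridian of the surgery curve in $c^s$. The bottom and top copies of a class $v\in H_1(F)$ satisfy
\begin{equation}\label{homology}
v^{\mathrm{bot}}=v^{\mathrm{top}}+\ip{c}{v}\mu,\qquad\mbox{and}\qquad \mu=sc\ \mbox{ rationally if }s\neq\infty.
\end{equation}
If a block $w$ is a rational homology product, let $\Phi_w$ be the resulting automorphism of $H_1(F;\Q)$, from bottom to top. It preserves the intersection form, and $\Phi_{c^s}(v)=v+s\ip{c}{v}c$. When $F$ is a punctured torus, $Y(w)$ is a rational homology sphere if and only if $1$ is not an eigenvalue of $\Phi_w$.

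Now let $p,q,r$ be odd integers of any sign. Let $F$ be the usual Seifert surface of $P(p,q,r)$, made of two disks and three twisted bands. Let $\alpha$, $\beta$, $\gamma$ be the curves which run over the pairs of bands $\{p,q\}$, $\{q,r\}$, $\{r,p\}$ respectively. Orient these curves and $F$ so that
$$\alpha+\beta+\gamma=0,\qquad \ip{\alpha}{\beta}=\ip{\beta}{\gamma}=\ip{\gamma}{\alpha}=1.$$
Our sign convention is that $\alpha$ has framing $-(p+q)/2$. Write $M(p,q,r)$ for the knot exterior cut along $F$.

The curves $A=\gamma$ and $B=-\beta$ run over the third band in the same direction, and $\ip{A}{B}=1$. If $\kappa$ is the cocore of this band, the disk $\kappa\times I$ meets each surgery curve of $\gamma^s\beta^t$ once. Let $C$ be its boundary, pushed slightly into the interior and framed by the disk.

\begin{proposition}\label{block}
For $j\in\Q\cup\{\infty\}$, let $M_j$ be the block obtained from $\gamma^{2/(p+1)}\beta^{2/(q+1)}$ by $1/j$ surgery on $C$.
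\begin{enumerate}
\item $M(p,q,r)=M_{(r-1)/2}$.
\item $M_\infty=\alpha^{2/(p+q)}$.
\item Put $D_0=(p+1)(q+1)/4$ and $D_\infty=(p+q)/2$. If $j\in\Q$ and both $D_0$ and $D_0+jD_\infty$ are nonzero, then $M_j$ is a rational homology product and
\begin{equation}\label{convex}
(D_0+jD_\infty)\Phi_{M_j}(v)=D_0\Phi_{M_0}(v)+j\bigl(D_\infty v+\ip{\alpha}{v}\alpha\bigr).
\end{equation}
\end{enumerate}
The same statements hold after a simultaneous cyclic permutation of $(p,q,r)$ and $(\alpha,\beta,\gamma)$.
\end{proposition}

\begin{proof}
When $r=1$, the surface $F$ is a plumbing of annuli with cores $\gamma,\beta$ and framings $-a,-b$, where $a=(p+1)/2$ and $b=(q+1)/2$. So $M(p,q,1)$ is the product of $\gamma^{1/a}$ and $\beta^{1/b}$, in an order independent of $p$ and $q$. The monodromy of the trefoil $P(1,1,1)$ commutes with the cyclic permutation of $\alpha,\beta,\gamma$. This holds for $\Phi_{\gamma^1\beta^1}$ and fails for $\Phi_{\beta^1\gamma^1}$, which fixes the order. In $S^3$ the curve $C$ encircles the third band, so $1/j$ surgery on it replaces $r=1$ by $1+2j$. This proves (1).

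If $C$ is $0$-framed, slide $A$ over $B$ to remove it from the disk, and cancel $B$ with $C$. What remains is a copy of $\alpha$ with one positive kink, coming from the crossing of $A$ and $B$. Its framing is $-a-b+1=-(p+q)/2$. This proves (2).

For (3), the surgery on $C$ gives $\mu_C=-j(\mu_A+\mu_B)$. The other two surgeries give $A^{\mathrm{bot}}+\mu_C=a\mu_A$ and $B^{\mathrm{top}}+\mu_C=b\mu_B$. Moreover $A^{\mathrm{bot}}=A^{\mathrm{top}}-\mu_B$ and $B^{\mathrm{bot}}=B^{\mathrm{top}}+\mu_A$. Hence
$$A^{\mathrm{top}}=(a+j)\mu_A+(j+1)\mu_B,\qquad B^{\mathrm{top}}=j\mu_A+(b+j)\mu_B.$$
This system has determinant $D=D_0+jD_\infty$. Solving it gives
$$D\Phi_{M_j}(A)=DA-aB+j(A-B),\qquad D\Phi_{M_j}(B)=DB+bA-B+j(A-B).$$
Since $A-B=-\alpha$ and $\ip{\alpha}{A}=\ip{\alpha}{B}=-1$, this is \eqref{convex}.
\end{proof}

\section{Minimal manifolds}\label{Minimal}

Our inductions pass through manifolds with positive first Betti number. In \cite{IT} these are handled by the two-fold markings of Scaduto and Stoffregen \cite{SS}. We use twisted coefficients for the same purpose.

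For a closed oriented $3$-manifold $Y$, let $\det Y$ be the order of $H_1(Y;\Z)$ if this is finite, and $0$ otherwise. Let $h(Y)$ be the dimension of $\widehat{HF}(Y)$ with twisted coefficients in the field of fractions of $(\Z/2)[H^1(Y;\Z)]$. Taking Euler characteristics shows that $h(Y)\geq\det Y$.

\begin{definition}
We call $Y$ \emph{minimal} if $h(Y)=\det Y$.
\end{definition}

A rational homology sphere is minimal exactly when it is an L-space.

\begin{lemma}\label{basic}
A manifold containing a non-separating sphere is minimal, and so is a connected sum of minimal manifolds. If $Y_0,Y_1,Y_2$ are fillings of a knot exterior $X$ along slopes of pairwise distance one, then $h(Y_2)\leq h(Y_0)+h(Y_1)$.
\end{lemma}

\begin{proof}
Let $\Lambda_\omega$ be the Novikov field twisted by $\omega\in H^2(Y;\Z)$. The groups $\widehat{HF}(Y;\Lambda_\omega)$ satisfy the K\"unneth formula and vanish if $\omega$ is nonzero on an embedded sphere. They fit into a surgery exact triangle whenever the three twisting classes are dual to one curve $\eta\subset X$. See \cite[Section 2.2 and Theorem 3.1]{AP}; the proofs there apply over $\Z/2$.

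If $\omega$ avoids finitely many hyperplanes, the nonzero minors of the twisted differential remain nonzero in $\Lambda_\omega$, and so $\dim\widehat{HF}(Y;\Lambda_\omega)=h(Y)$. Since $H_1(X)$ surjects onto each $H_1(Y_i)$, we can choose $\eta$ so that this holds for all three fillings.
\end{proof}

Let $X$ be the exterior of an $N$-component link in a closed oriented $3$-manifold, and choose a basis $a_i,b_i$ for the first homology of each boundary torus. The fillings along primitive classes $x_ia_i+y_ib_i$ with $x_i,y_i\geq 0$ form a \emph{box}. A filling is \emph{interior} if all $x_i,y_i$ are positive, and it is a \emph{corner} if each class is $a_i$ or $b_i$. For instance, we obtain a box by letting exponents range over $[0,\infty]$, $[-\infty,0]$ or $[0,1]$, or by letting the parameter of $M_j$ range over $[0,\infty]$.

\begin{lemma}\label{box}
If the corners of a box are minimal and its interior fillings are rational homology spheres, then every filling in the box is minimal.
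\end{lemma}

\begin{proof}
The first homology of the filling along $v_1,\ldots,v_N$ has a square presentation matrix whose determinant $d(v_1,\ldots,v_N)$ is multilinear. Setting $v_i=(1-t_i)a_i+t_ib_i$ gives a function on $[0,1]^N$ which is affine in each variable, has rational coefficients, and has no rational zero in the open cube. A sign change along a rational line parallel to an axis would produce such a zero. Hence $d$ has constant sign, say $d\geq 0$, on the box.

Lemma \ref{basic} and induction in the Farey graph give
$$h(\ldots,x_ia_i+y_ib_i,\ldots)\leq x_i\,h(\ldots,a_i,\ldots)+y_i\,h(\ldots,b_i,\ldots).$$
The function $d$ satisfies the same relation with equality. As $h=d$ at the corners, we get $h\leq d=\det$ throughout.
\end{proof}

The first application uses the sign pattern of Penner's construction \cite{Pen}. The moves in its proof are topological versions of the Temperley--Lieb relations.

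\begin{proposition}\label{penner}
Let $F$ be a plumbing of annuli with cores $c_v$ along a tree $\Gamma$ of type $A_m$, $D_m$, $E_6$, $E_7$ or $E_8$. Choose signs $\eps_v$ which differ at adjacent vertices. If $w$ is a product of blocks $c_v^s$ with $\eps_vs\in[0,\infty]$, then $Y(w)$ is minimal. If all the exponents are finite and nonzero and every vertex occurs, then $Y(w)$ is an L-space.
\end{proposition}

\begin{proof}
For each vertex $v$ there is a proper arc in $F$ which meets $c_v$ once and misses the other cores. In the trivial open book this arc sweeps out a non-separating sphere $S_v$. If $v$ does not occur in $w$, then $S_v$ survives in $Y(w)$, which is therefore minimal. So assume that every vertex occurs. We apply Lemma \ref{box} to the exponents of $w=c_1^{s_1}\cdots c_N^{s_N}$, writing $\eps_i$ for the sign attached to $c_i$.

Suppose the exponents are finite and nonzero, and let $\phi\in H^1(Y(w);\Q)$. Let $\phi_0$ be its restriction to the bottom page and let $t_i$ be its value on the $i$th meridian. By \eqref{homology},
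$$t_i/s_i=\phi_0(c_i)+\sum_{j<i}\ip{c_i}{c_j}t_j.$$
The punctured sphere $S_v$ shows that the $t_i$ with $c_i=c_v$ sum to zero. Multiply the $i$th equation by $\eps_it_i$ and add. The terms involving $\phi_0$ cancel. Since $\eps_i\ip{c_i}{c_j}$ is symmetric in $i$ and $j$, we obtain
$$\sum_i\frac{t_i^2}{|s_i|}=\frac12\Bigl\langle\sum_i\eps_it_ic_i,\sum_jt_jc_j\Bigr\rangle=0.$$
So all $t_i$ vanish, then $\phi_0=0$, and thus $\phi=0$. Hence the interior fillings are rational homology spheres.

A corner is given by a cyclic word in the blocks $c_v^\infty$. We show that it is minimal by induction on its length. Let $n_v$ be the number of occurrences of $v$. If all $n_v\leq 1$, each surgery curve cancels the $S^1\times S^2$ summand determined by its sphere $S_v$. The corner is then $S^3$ or a connected sum of copies of $S^1\times S^2$.

Otherwise we claim that some $v$ with $n_v\geq 2$ satisfies $\sum_{u\sim v}n_u<2n_v$, where $u\sim v$ denotes adjacency. Suppose not. Put $x_v=n_v$ if $v$ or one of its neighbors occurs at least twice, and $x_v=0$ otherwise. Then $x\neq 0$, and $2x_v\leq\sum_{u\sim v}x_u$ for every $v$. This contradicts the positive definiteness of the Cartan matrix of $\Gamma$.

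So two cyclically consecutive copies of $c_v$ cobound an annulus which the other surgery curves meet at most once in total. Sliding one copy over the other turns it into a $0$-framed unknot. If the annulus is not punctured, this unknot is split and gives a non-separating sphere. If the annulus is punctured, the unknot is a meridian of another surgery curve, and the two cancel. This shortens the word.
\end{proof}

\section{The covers of $P(-p,3,r)$ are L-spaces}\label{Lspaces}

In this section we prove Theorem \ref{cases}\eqref{c:all}. From here until Section \ref{Plumbings}, $F$ is the punctured torus of Section \ref{Covers}. Cap it off with a disk to get a torus $T$. Capping off a block $w$ in the same way gives a manifold $\widehat{w}$ with two boundary tori.

Let $Z(a,w,b)$ be the filling of $\widehat{w}$ along the slope $a$ at the bottom and the slope $b$ at the top. We name a slope by any nonzero rational class on it. If $\Phi_w$ is defined, then $Z(a,w,b)$ is a rational homology sphere unless $\Phi_w(a)$ is parallel to $b$.

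For a non-separating curve $c$, the block $c^\infty$ consists of two copies of $F\times I$, each with a $2$-handle attached along $c$, glued together along the resulting disks. Cutting along these disks gives
\begin{align}
Z(a,wc^\infty w',b)&=Z(a,w,c)\,\#\,Z(c,w',b),\label{splitZ}\\
Y(c^\infty w_1\cdots c^\infty w_m)&=Z(c,w_1,c)\,\#\cdots\#\,Z(c,w_m,c).\label{splitY}
\end{align}
If $b$ is primitive and $\ip{c}{b}=\pm1$, then $c$ is a core of the solid torus with meridian $b$. Surgery on it gives another solid torus, so for finite $s$ we have
\begin{equation}\label{absorb}
Z(a,wc^s,b)=Z(a,w,b-s\ip{c}{b}c).
\end{equation}

Fix $p=2l+1\geq 3$. Put $G=M(-p,3,1)=\gamma^{-1/l}\beta^{1/2}$ and $u=\beta+\gamma=-\alpha$. In the basis $(u,\beta)$,
$$\Phi_G=\begin{pmatrix}1+\frac1l&\frac1l\\[3pt] \frac{l-1}{2l}&1-\frac1{2l}\end{pmatrix},\qquad \Phi_{\alpha^{-t}}=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
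Call a matrix \emph{expanding} if it has determinant one, nonnegative entries, and upper left entry $x>1$. Its trace is at least $x+1/x>2$, so $1$ is not an eigenvalue. The matrix $\Phi_G$ is expanding. Multiplying an expanding matrix on either side by another one, or by $\Phi_{\alpha^{-t}}$ with $t\geq 0$, gives an expanding matrix.

\begin{lemma}\label{Zmin}
If $m\geq 0$ and $b$ is a nonnegative combination of $u$ and $\gamma$, then $Z(u,G^m,b)$ is minimal.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the manifold has Heegaard genus at most one, so it is minimal. Let $m\geq 1$.

First take $b=\gamma$. Let the exponents of $\gamma$ and $\beta$ in $G^m$ range over $[-\infty,0]$ and $[0,\infty]$ respectively. In the interior of this box the image of $u$ is a combination of $\beta$ and $\gamma$ with positive coefficients, so it is not parallel to $\gamma$. By \eqref{splitZ}, the corners are connected sums of copies of $S^3$ and $S^1\times S^2$. Lemma \ref{box} applies.

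Next take $b=u$. Two applications of \eqref{absorb} give
$$Z(u,G^m,u)=Z(u,G^{m-1}\gamma^{-1/l},\beta+2\gamma)=Z\bigl(u,G^{m-1},u+(1-\tfrac1l)\gamma\bigr),$$
which is minimal by induction.

Finally, if $x,y>0$, then $xu+y\gamma=(x+y)u-y\beta$ has coordinates of opposite signs. It is therefore not parallel to $\Phi_G^m(u)$. Apply Lemma \ref{box} to the top filling.
\end{proof}

\begin{lemma}\label{Ymin}
If $w$ is a product of copies of $G$ and of blocks $\alpha^{-t}$ with $t\in[0,\infty]$, then $Y(w)$ is minimal.
\end{lemma}

\begin{proof}
If $G$ does not occur, then $Y(w)$ contains a non-separating sphere. Otherwise apply Lemma \ref{box} to the exponents of $\alpha$. In the interior $\Phi_w$ is expanding. The corner at which all these exponents vanish is $Y(G^m)$, which is minimal by Proposition \ref{penner} for the tree $A_2$. The other corners are minimal by \eqref{splitY} and Lemma \ref{Zmin}.
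\end{proof}

\begin{theorem}\label{allL}
Let $p,q,r$ be odd, with $q\in\{1,3\}$, $p\geq q$ and $r\geq 1$. Then $\Sigma_n(P(-p,q,r))$ is an L-space for all $n\geq 1$.
\end{theorem}

\begin{proof}
Suppose $q=1$. If $p=1$ the knot is trivial. If $p\geq 3$, then $M(-p,1,r)=\beta^{2/(r+1)}\alpha^{-1/l}$, and Proposition \ref{penner} applies.

Suppose $q=3$, and take the blocks $M_j$ of Proposition \ref{block} for the parameters $(-p,3)$. The manifolds $Y(M_{j_1}\cdots M_{j_n})$ with $j_i\in[0,\infty]$ form a box which contains $\Sigma_n(P(-p,3,r))$. Since $M_0=G$ and $M_\infty=\alpha^{-1/(l-1)}$, its corners are minimal by Lemma \ref{Ymin}. For finite $j\geq 0$, equation \eqref{convex} reads
$$\bigl(2l+j(l-1)\bigr)\Phi_{M_j}=2l\,\Phi_G+j\begin{pmatrix}l-1&1\\0&l-1\end{pmatrix},$$
so $\Phi_{M_j}$ is expanding. Hence the fillings with all $j_i$ finite are rational homology spheres. By Lemma \ref{box} they are L-spaces.
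\end{proof}

\section{Taut foliations on the covers of $P(-p,q,r)$}\label{Foliations}

In this section we prove Theorem \ref{cases}\eqref{c:fol}. Foliations are $C^0$ and co-oriented, and \emph{taut} means that every leaf meets a closed transversal. The leaves of such a foliation can be made smooth \cite{Ca}, and a closed manifold carrying a taut foliation is not an L-space \cite{OS04,Bo,KR}.

We use the following standard observation twice. Suppose a knot lies in a leaf. Then $1/j$ surgery on it, for $j\in\Z$ and with respect to the framing from the leaf, amounts to cutting along an annulus in the leaf and regluing by a power of a Dehn twist. So the foliation survives the surgery, with the same leaves. We call this a \emph{leaf surgery}.

\subsection{Foliations of the torus}
Let $o\in T$ be the center of the capping disk, and let $\tilde o$ be a lift of $o$ to the universal cover $H_1(T;\mathbb R)$. A \emph{suspension} is an oriented foliation of $T$ with a closed transversal meeting every leaf. Its lifted leaves stay at bounded distance from straight lines with a common direction, which depends continuously on the return map.

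\begin{definition}
Let $\G$ be a suspension with a closed leaf in the class $v$. A non-closed leaf is \emph{positive} (resp. \emph{negative}) if a lift of it through a point $x$ passes to the left (resp. right) of $x+v$. We say that $\G$ has \emph{type} $(v,N,\pm)$ if it has exactly $2N$ closed leaves, each attracting or repelling, and the leaf through $o$ is non-closed of sign $\pm$.
\end{definition}

Reversing the orientation of the leaves replaces $v$ by $-v$ and preserves the sign. A reflection of $T$ fixing $o$ changes the sign.

\begin{lemma}\label{match}
Two suspensions of the same type are related by an isotopy of $T$ fixing $o$.
\end{lemma}

\begin{proof}
Choose a class $v^*$ with $\ip{v}{v^*}=1$. Each foliation has a closed transversal through $o$ in the class $v^*$, obtained by crossing the annuli between closed leaves in turn. The two return maps have $2N$ fixed points, alternately attracting and repelling, and they move $o$ in the same direction. So they are conjugate by an orientation-preserving homeomorphism matching the points $o$. Extend it along the leaves. The resulting homeomorphism of $(T,o)$ fixes $v$ and $v^*$, so it is isotopic to the identity relative to $o$.
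\end{proof}

We also need to keep track of a framing. Let $\G$ be a suspension with direction $v$. As $x$ runs forward along the lifted leaf from $\tilde o$, the direction of $x-\tilde o$ converges to that of $v$. So a choice of real argument for $x-\tilde o$, with $x$ near $\tilde o$, determines a real argument for $v$.

Now suppose that a foliation of a capped block meets the bottom and top in suspensions with directions $v$ and $v'$, and that $\{o\}\times I$ lies in a leaf. A parallel copy of this arc in the leaf carries a choice of $\arg v$ to a choice of $\arg v'$. We call $\arg v'-\arg v$ the \emph{turning}. It is additive under stacking, and it vanishes for the trace of an isotopy fixing $o$. For a closed stack, the total turning is $2\pi$ times the difference between the leaf framing and the product framing of $\{o\}\times S^1$.

\subsection{Foliations of a block}
We start from horizontal foliations on two cable spaces, as is usual for graph manifolds; see \cite{BC}. The additional point is to place the circle $C$ in a leaf, so that the third parameter becomes irrelevant.

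\begin{lemma}\label{layer}
Let $p,q\geq 5$ and $r$ be odd, and let $(v,v')$ be one of the pairs
$$\mathrm{(a)}\ (\beta,\ \beta+\gamma),\qquad \mathrm{(b)}\ (\beta+\gamma,\ \beta+2\gamma),\qquad \mathrm{(c)}\ (\beta+\gamma,\ \beta+\gamma).$$
For either sign and all large $N$, the capped block $\widehat{M}(-p,q,r)$ has a foliation transverse to the boundary with the following properties.
\begin{enumerate}
\item It has type $(v,N,\pm)$ at the bottom and type $(v',N,\pm)$ at the top.
\item The arc $\{o\}\times I$ lies in a leaf, and the turning is the angle in $[0,\pi)$ from $v$ to $v'$.
\item Every leaf meets a closed transversal disjoint from this arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=2l+1$ and $q=2k-1$, so that $l\geq 2$ and $k\geq 3$. By Proposition \ref{block}, our block is obtained from $\gamma^{-1/l}\beta^{1/k}$ by $1/j$ surgery on $C$ for an integer $j$.

\emph{Step 1: the foliation.} Draw $A=\gamma$ and $B=-\beta$ on $T$ so that they meet in an arc $e$, along which they run in the same direction. We call the direction of $A$ and $B$ \emph{up}. Give $A$, $B$ and $e$ the lengths $l$, $k$ and $1$, and put $e'=A\setminus e$ and $e''=B\setminus e$. The complement of $A\cup B$ is a bigon containing $o$. Since $\ip{A}{B}=1$, its right side, read upwards, is $e'ee''$, and its left side is $e''ee'$. Identify each side with $[0,m]$, where $m=k+l-1$.

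Let $\psi$ be an increasing diffeomorphism of $[0,m]$. Foliate the bigon by arcs running from $y$ on the left side to $\psi(y)$ on the right side. We are free to place $o$ on any one of these arcs. This gives a foliation $\G$ of $T$ whose leaves cross $A$ and $B$ from left to right.

Choose thin annuli $N_A$ and $N_B$ around $A$ and $B$ which agree along $e$. Let $\G_0$ be obtained by changing $\G$ inside $N_A$ so that each leaf drops by $1$ as it crosses $N_A$. Define $\G_1$ in the same way using $N_B$. Remove the solid tori $N_A\times[\frac15,\frac25]$ and $N_B\times[\frac35,\frac45]$ from $T\times I$. Foliate what is left by
$$\G_0\times[0,\tfrac15],\qquad \G\times[\tfrac15,\tfrac45],\qquad \G_1\times[\tfrac45,1].$$

A positive meridian of either solid torus runs leftwards below it and rightwards above it. So in one circuit of the meridian, a boundary leaf rises by $1$ on the first torus and drops by $1$ on the second. The boundary leaves are therefore closed curves of slopes $l$ and $-k$. Filling with solid tori foliated by meridian disks gives a foliation of the capped block $\gamma^{-1/l}\beta^{1/k}$. The arc $\{o\}\times I$ lies in a leaf. Every leaf contains a meridian disk, so it meets the core of one of the two solid tori.

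Consider the following loop in a leaf. Start to the left of the upper end of $e$, at a level below $\frac15$. Cross $N_A$, arriving to the right of the lower end of $e$. Move in the $I$ direction to a level above $\frac45$. Cross $N_B$ backwards, arriving to the left of the upper end of $e$, and return in the $I$ direction. Sliding this loop in the direction of $e$ straightens it to $C$. That direction is transverse both to the leaf and to the disk bounded by $C$, so the two framings agree. A leaf surgery now gives a foliation of $\widehat{M}(-p,q,r)$ satisfying (3).

\emph{Step 2: closed leaves on the boundary.} A leaf of $\G_i$ which leaves the bigon at the point $x$ of the right side re-enters at a point $\rho_i(x)$ of the left side. In the universal cover it passes to a translate of the bigon. The maps $\rho_i$ and the translations are as follows.
$$
\begin{array}{c|cc}
x\in&(0,l)&(l,m)\\ \hline
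\rho_0(x)&x+k-1&x-l\\
\mbox{translation}&\beta&\gamma
\end{array}
$$
$$
\begin{array}{c|ccc}
x\in&(0,l-1)&(l-1,l+1)&(l+1,m)\\ \hline
\rho_1(x)&x+k&x+k-l-1&x-l-1\\
\mbox{translation}&\beta&\beta+\gamma&\gamma
\end{array}
$$
Put $\eps=1/10$. Choose $\psi$ so that its graph passes through the following points, with slope $2$ at each of them.
\begin{itemize}
\item[(a)] $(k-2+\eps,\ l-1+\eps)$ and $(m-\eps,\ l-\eps)$.
\item[(b)] $(\eps,\ l-1+3\eps)$, $(1+2\eps,\ l-\eps)$, $(k-2+3\eps,\ l+1+\eps)$ and $(m-\eps,\ l+1+2\eps)$.
\item[(c)] $(\eps,\ \eps)$ and $(k-1+\eps,\ l+\eps)$.
\end{itemize}
Each list lies in $(0,m)^2$ and increases in both coordinates. In case (b) this uses $k\geq 3$. The return maps then have the following repelling periodic orbits.
$$
\begin{array}{c|cc}
&\rho_0\psi&\rho_1\psi\\ \hline
\mathrm{(a)}&\{m-\eps\}&\{k-2+\eps\}\\
\mathrm{(b)}&\{1+2\eps,\ m-\eps\}&\{\eps,\ k-2+3\eps\}\\
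\mathrm{(c)}&\{\eps,\ k-1+\eps\}&\{k-1+\eps\}
\end{array}
$$
Adding up the translations, we see that these give closed leaves of $\G_0$ and $\G_1$ in the classes $v$ and $v'$. The first crosses the closed transversal $A$ and the second crosses the closed transversal $B$. Hence every leaf of $\G_0$ crosses $A$, every leaf of $\G_1$ crosses $B$, and both foliations are suspensions.

\emph{Step 3: signs.} We find an arc of the bigon which is positive for both $\G_0$ and $\G_1$, and another which is negative for both. In case (c), the arc starting at $k-1+\eps$ lies on both repelling leaves. Arcs slightly above and slightly below it will do.

In cases (a) and (b), let $\G_0'$ be obtained from $\G$ by making the leaves rise by $l-1$ across $N_A$. It differs from $\G_0$ by a Dehn twist in $N_A$. So it has direction $v+\gamma=v'$, and it gives each arc of the bigon the same sign as $\G_0$ does. Moving forward in the universal cover, a leaf of $\G_0'$ jumps only to leaves of $\G$ further to the left. A leaf of $\G_1$ jumps only to leaves of $\G$ further to the right. It follows that an arc on a closed leaf of $\G_1$ is positive for $\G_0$, and that an arc on a closed leaf of $\G_0$ is negative for $\G_1$. Thus an arc slightly above the repelling leaf of $\G_1$ is positive for both, and an arc slightly below the repelling leaf of $\G_0$ is negative for both.

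Put $o$ on an arc of the required sign. The existence of closed leaves in the classes $v,v'$ and the signs at $o$ persist under small perturbations of $\psi$. After a generic perturbation, both foliations have finitely many closed leaves, each attracting or repelling, and no arc of the bigon lies on closed leaves of both. A further perturbation, supported near one arc of a closed leaf of $\G_i$, replaces that leaf by three. If its support is small, it does not change the closed leaves of $\G_{1-i}$. Repeating this gives (1) for all large $N$.

\emph{Step 4: turning.} Decrease the drop across $N_A$ from $1$ to $0$, and then increase the drop across $N_B$ from $0$ to $1$. This is a path of foliations from $\G_0$ through $\G$ to $\G_1$ which is constant near $o$. Along the first half every leaf crosses $A$, since a leaf missing $A$ would also be a leaf of $\G_0$. Likewise every leaf crosses $B$ along the second half. So these are suspensions, and their directions stay in the union of the half-planes $\ip{\cdot}{A}>0$ and $\ip{\cdot}{B}>0$. This union is a sector of angle less than $2\pi$ which contains the segment from $v$ to $v'$. This proves (2).
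\end{proof}

\begin{theorem}\label{fol}
If $p,q,r\geq 5$ are odd and $n\geq 8$, then $\Sigma_n(P(-p,q,r))$ has a co-oriented taut foliation. In particular it is not an L-space.
\end{theorem}

\begin{proof}
Let $\sigma$ be the reflection of $(T,o)$ which fixes $\beta$ and exchanges $\alpha$ and $\gamma$. By Proposition \ref{block} and its cyclic permutations, the map $(x,t)\mapsto(\sigma x,1-t)$ identifies $\widehat{M}(-p,r,q)$ with $\widehat{M}(-p,q,r)$. It reverses both the orientation of $T$ and the direction of $I$, so it preserves turning. Hence Lemma \ref{layer} also holds for the pairs $(\beta+2\alpha,\beta+\alpha)$ and $(\beta+\alpha,\beta)$. Reversing the leaves shows that it holds for the negatives of all these pairs as well.

Since $\beta+2\gamma=-(\beta+2\alpha)$, it holds for each consecutive pair in the sequence
$$\beta,\quad \beta+\gamma,\quad \beta+2\gamma,\quad -(\beta+\alpha),\quad -\beta,\quad -(\beta+\gamma),\quad \beta+2\alpha,\quad \beta+\alpha,\quad \beta.$$
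These eight steps go once around the origin. Insert $n-8$ steps of the form (c). Foliate $n$ copies of $\widehat{M}(-p,q,r)$ accordingly, using the sign $+$ and a common value of $N$. Join them cyclically by the traces of the isotopies from Lemma \ref{match}.

The result is a closed manifold with a taut foliation, in which $\{o\}\times S^1$ lies in a leaf. The total turning is $2\pi$, so the leaf framing differs from the product framing by one. By \eqref{cover}, surgery with the product framing gives $\Sigma_n(P(-p,q,r))$. This is a leaf surgery, and it misses the closed transversals of Lemma \ref{layer}(3).
\end{proof}

\section{The strongly quasipositive pretzel knots}\label{SQP}

In this section we prove parts \eqref{c:none} and \eqref{c:five} of Theorem \ref{cases}. We begin with the L-spaces.

For the punctured torus, the fractional Dehn twist coefficient of a monodromy is the translation number of its action on the universal cover of the circle of rays in $H_1(F;\mathbb R)$. In these terms, Baldwin's classification has the following consequence.

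\begin{theorem}[{\cite[Theorem 4.1]{Bal}}]\label{baldwin}
Consider an open book whose page is a punctured torus and whose fractional Dehn twist coefficient lies in $(-1,1)$. Either it is an L-space, or its monodromy is a power of a Dehn twist about a non-separating curve.
\end{theorem}

In the second case the manifold contains a non-separating sphere. So it is minimal in both cases.

\begin{proposition}\label{five}
If $p,q,r$ are positive and odd and $n\leq 5$, then $\Sigma_n(P(p,q,r))$ is an L-space.
\end{proposition}

\begin{proof}
Choose an inner product for which $\alpha,\beta,\gamma$ are unit vectors. For $s\geq 0$, the map $\Phi_{c^s}$ preserves the cyclic order of rays, and it turns each ray clockwise by an angle which is nondecreasing in $s$. The map $\Phi_{\gamma^1\beta^1}=\Phi_{\alpha^1\gamma^1}$ is the clockwise rotation by $\pi/3$. So for $s,t\in[0,1]$, the blocks $\gamma^s\beta^t$ and $\alpha^s$ turn each ray clockwise by an angle in $[0,\pi/3]$. For $\gamma^s\beta^t$ with $s,t>0$, the angle is positive.

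We claim that $Y(w)$ is minimal whenever $w$ is a product of at most five such blocks. If only powers of $\alpha$ occur, there is a non-separating sphere. Otherwise let all exponents range over $[0,1]$. In the interior, $\Phi_w$ turns each ray by an angle in $(0,5\pi/3]$, so it fixes no nonzero vector. The corners are open books with fractional Dehn twist coefficient at most $5/6$ in absolute value. The claim follows from Theorem \ref{baldwin} and Lemma \ref{box}.

Now consider the box of manifolds $Y(M_{j_1}\cdots M_{j_n})$ with $j_i\in[0,\infty]$. Its corners are minimal by the claim. For finite $j\geq 0$, equation \eqref{convex} expresses $\Phi_{M_j}$ as a convex combination of $\Phi_{M_0}$ and $\Phi_{M_\infty}$, with positive weight on the first. So $\Phi_{M_j}$ turns each ray clockwise by an angle in $(0,\pi/3]$. Hence the fillings with all $j_i$ finite are rational homology spheres, and Lemma \ref{box} applies.
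\end{proof}

The obstruction in \cite{BBG} comes from the fact that Stein fillings of L-spaces are negative definite \cite{OS04}. We use a finer property, which follows from work of Plamenevskaya \cite{Pl} and Ghiggini \cite{Gh}. It is analogous to Artin's criterion for rational singularities.

\begin{lemma}\label{artin}
Let $W$ be a Stein domain whose boundary $Y$ is an L-space. Then $x\cdot x+c_1(W)(x)<0$ for every nonzero $x\in H_2(W;\Z)$.
\end{lemma}

\begin{proof}
Remove a ball and regard $W$ as a cobordism from $-Y$ to $S^3$. It is negative definite and has $b_1=0$. So for each spin$^c$ structure $\mathfrak s$ it induces an isomorphism on $HF^\infty$ \cite{OS03}. As $Y$ is an L-space, the map
$$F_{\mathfrak s}:HF^+(-Y,\mathfrak s|_Y)\longrightarrow HF^+(S^3)$$
is a surjection from one tower to another. Its degree is $(c_1(\mathfrak s)^2+b_2(W))/4$.

Let $\mathfrak k$ be the canonical spin$^c$ structure and let $c^+$ be the contact invariant of the boundary. Then $F_{\mathfrak k}(c^+)\neq 0$, while $F_{\mathfrak s}(c^+)=0$ for all $\mathfrak s\neq\mathfrak k$; see \cite{Pl} and \cite[Lemma 2.11 and Remark 2.14]{Gh}. Since $Uc^+=0$, the class $c^+$ is the bottom of its tower. Thus $F_{\mathfrak k}$ is an isomorphism.

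Put $\mathfrak s=\mathfrak k+PD(x)$. Then $\mathfrak s\neq\mathfrak k$, and the two agree on $Y$. The surjection $F_{\mathfrak s}$ kills $c^+$, so its degree is smaller than that of $F_{\mathfrak k}$. The difference of the degrees is $x\cdot x+c_1(W)(x)$.
\end{proof}

\begin{proposition}\label{stein}
Let $p,q,r$ be odd, with $p$, $q$, $p+r$ and $q+r$ positive. Then $\Sigma_n(P(p,q,r))$ is not an L-space if $r\geq 1$ and $n\geq 6$, or if $r\leq -3$ and $n\geq 2$.
\end{proposition}

\begin{proof}
Write $r=2j+1$, and remove $C$ from the description in Proposition \ref{block} by twisting. Each block becomes surgery on the curves $A$ and $B$, with $j$ negative full twists between them along the third band. The coefficients are $-(p+r)/2$ and $-(q+r)/2$. So $\Sigma_n(P(p,q,r))$ bounds a manifold $W$ obtained by attaching $2n$ two-handles to $F\times D^2$.

A class in $H_2(W)$ is a sequence $x=(x_1,\ldots,x_n)$ in $H_1(F)=\Z A\oplus\Z B$ with $\sum x_i=0$. Its square is the writhe of the corresponding framed link diagram on $F$, namely
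$$x\cdot x=-\sum_iQ(x_i)+\sum_{i<i'}\ip{x_{i'}}{x_i},\qquad Q(yA+zB)=\frac{p+r}{2}y^2+ryz+\frac{q+r}{2}z^2.$$

In each block, realize the theta-shaped spine of a page as a Legendrian graph whose contact framing is the page framing. Take $A$ and $B$ to be push-offs of two of its cycles in the Reeb direction. If $j\geq 0$, first stabilize the three edges $(p-1)/2$, $(q-1)/2$ and $j$ times. Each stabilization of the third edge adds a negative full twist between $A$ and $B$. If $j<0$, instead insert $2|j|$ crossings between the two parallel strands in the front of the third edge. This adds $|j|$ positive full twists and changes neither component. Then stabilize $A$ and $B$ separately, $(p+r)/2-1$ and $(q+r)/2-1$ times.

In either case each surgery coefficient is one less than the contact framing. So $W$ is Stein, and $c_1(W)$ is represented by the rotation numbers \cite{Go}. The signs of the stabilizations can be chosen independently in each block. The rotation numbers of the unstabilized curves are the same in every block, so they contribute nothing to $c_1(W)(x)$. Hence $c_1(W)(x)$ is the sum over $i$ of the signed number of stabilizations along $x_i$.

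Suppose $r\geq 1$ and $n\geq 6$. Take
$$x=(\alpha,-\beta,\gamma,-\alpha,\beta,-\gamma,0,\ldots,0).$$
Then $\sum_{i<i'}\ip{x_{i'}}{x_i}=6$. Each of the six cycles $x_i$ passes through $Q(x_i)-1$ stabilizations, and we make them all positive along $x_i$. This gives $x\cdot x+c_1(W)(x)=0$.

Suppose $r\leq -3$ and $n\geq 2$. Take $x=(A+B,-A-B,0,\ldots,0)$. Make the stabilizations positive in the first block and negative in the second. This gives
$$x\cdot x+c_1(W)(x)=-(p+q+4r)+(p+q+2r-4)=-2r-4>0.$$
In both cases Lemma \ref{artin} shows that the boundary of $W$ is not an L-space.
\end{proof}

Theorem \ref{cases} is the combination of Theorems \ref{allL} and \ref{fol} with Propositions \ref{five} and \ref{stein}. For part \eqref{c:none}, apply the last of these to $P(-p,q,r)=P(q,r,-p)$. This also completes the proof of Theorem \ref{main}.

\section{Branched cyclic covers of plumbed links}\label{Plumbings}

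We finish by answering Question \ref{ITQ}.

\begin{proof}[Proof of Theorem \ref{ADE}]
The exterior of $L$ cut along the plumbed surface is a product $w$ of the blocks $c_v^{1/k_v}$, one for each vertex. By \eqref{cover} we have $\Sigma_n(L)=Y(w^n)$. This is an L-space by Proposition \ref{penner}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonperiodic}]
In Theorem \ref{ADE}, take $\Gamma=E_8$ and all $k_v$ odd. Modulo $2$, the Seifert matrix agrees with that of the plumbing of positive Hopf bands along $E_8$, whose boundary is the torus knot $T(3,5)$. So $L$ is a knot, and
$$\Delta_L(t)\equiv t^8+t^7+t^5+t^4+t^3+t+1\pmod 2.$$

If $L$ had period $2$, Murasugi's congruence \cite{Mu} would give
$$\Delta_L(t)\equiv f(t)^2(1+t+\cdots+t^{\lambda-1})\pmod 2$$
up to a power of $t$, for some polynomial $f$ and some $\lambda\geq 1$. Modulo $2$, the polynomial $\Delta_L$ divides $t^{15}-1$, so it has no repeated factor. It would therefore equal $1+t+\cdots+t^8$, which it does not. Hence $L$ is not $2$-periodic.

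Since $E_8$ is a star with three arms, $L$ is a Montesinos knot. It is therefore hyperbolic or a torus knot \cite{Oe}. It is not a torus knot, because $\Sigma_{ab}(T(a,b))$ has infinite first homology for $a,b\geq 2$. Finally, the leading coefficient of $\Delta_L$ is $\pm\prod_vk_v$, so infinitely many distinct knots arise.
\end{proof}

\end{document}
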